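\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.75,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dive}{div}

\title[Transverse virial estimates for a $\chi^3$ system]
{A short proof of scattering and blow-up for the $\chi^3$ system of NLS by transverse virial estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 35B40; 35B44}
\keywords{Schr\"odinger systems, Mass resonance, Scattering, Blow-up, Morawetz estimates}

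\begin{document}

\begin{abstract}
We give short proofs of the scattering and blow-up theorems of Ardila, Dinh, and Forcella for a cubic Schr\"odinger system in $\R^3$, under fewer hypotheses. Scattering below the ground state is obtained for all parameters, with neither radial symmetry nor closeness to mass resonance. It follows from one Morawetz estimate, taken in the directions transverse to the local momentum, and one scalar integral inequality. No Galilean transformation or concentration compactness is used. The same variational inequality gives finite time blow-up for axially symmetric data with no variance assumption.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the system
\begin{equation}\label{SNLS}
\left\{
\begin{aligned}
i\partial_t u+\Delta u-u&=-F_1, & F_1&:=\big(\tfrac19|u|^2+2|v|^2\big)u+\tfrac13\overline u^2v,\\
i\gamma\partial_t v+\Delta v-\mu v&=-F_2, & F_2&:=\big(9|v|^2+2|u|^2\big)v+\tfrac19u^3,
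\end{aligned}
\right.
\end{equation}
for $U=(u,v):\R\times\R^3\to\C^2$, where $\gamma,\mu>0$ and $U(0)=U_0\in H^1=H^1(\R^3;\C^2)$. It describes a light beam coupled to its third harmonic in a Kerr medium \cite{SBK,OP}.

For $f=(f_1,f_2)\in H^1$, set
\begin{gather*}
N(f)=\tfrac1{36}|f_1|^4+\tfrac94|f_2|^4+|f_1|^2|f_2|^2+\tfrac19\RE\big(\overline{f_1}^{\,3}f_2\big),\qquad P(f)=\int N(f)\,dx,\\
K(f)=\|\nabla f\|_2^2,\qquad M_\mu(f)=\|f_1\|_2^2+\mu\|f_2\|_2^2,\qquad E_\mu=\tfrac12(K+M_\mu)-P,
\end{gather*}
and $M=M_{3\gamma}$. The standard local theory (\cite[Chapter 4]{Caz}, \cite[Section 3]{OP}) provides a unique maximal solution $U\in C((-T_-,T_+);H^1)$. It lies in $L^{8/3}_tW^{1,4}_x$ on compact time intervals and conserves $M$ and $E_\mu$. If $T_\pm<\infty$, then $K(U(t))\to\infty$ as $t\to\pm T_\pm$.

Let $\Sc(t)=\operatorname{diag}(e^{it(\Delta-1)},e^{it(\Delta-\mu)/\gamma})$ be the linear flow. A global solution \emph{scatters} if there are $U_\pm\in H^1$ with $\|U(t)-\Sc(t)U_\pm\|_{H^1}\to0$ as $t\to\pm\infty$. The system is Galilean invariant only when $\gamma=3$, the case of \emph{mass resonance}.

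Throughout, $Q=(\phi,\psi)$ is a \emph{ground state}: a minimizer of $E_{3\gamma}$ among the non-zero real $H^1$ solutions of
\[
\Delta\phi-\phi+F_1(\phi,\psi)=0,\qquad \Delta\psi-3\gamma\psi+F_2(\phi,\psi)=0.
\]
Oliveira and Pastor \cite[Sections 2 and 3]{OP} proved that $Q$ exists, that
\begin{equation}\label{poho}
P(Q)=M(Q)=E_{3\gamma}(Q)=\tfrac13K(Q),
\end{equation}
and that all real-valued $f\in H^1$ obey the sharp Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
P(f)\le\frac13\left(\frac{K(f)M(f)}{K(Q)M(Q)}\right)^{1/2}K(f).
\end{equation}
We work below the mass-energy threshold, that is, under the condition
\begin{equation}\label{ener}
E_\mu(U_0)M(U_0)<\tfrac12E_{3\gamma}(Q)M(Q).
\end{equation}
The main result is the following.

\begin{theorem}\label{th-scat}
Let $\mu,\gamma>0$. If $U_0\in H^1$ satisfies \eqref{ener} and
\begin{equation}\label{below}
K(U_0)M(U_0)<K(Q)M(Q),
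\end{equation}
then the solution of \eqref{SNLS} is global and scatters.
\end{theorem}

Ardila, Dinh, and Forcella \cite[Theorem 1.1]{ADF} proved this when $U_0$ is radial, or when $|\gamma-3|$ is smaller than a constant depending on the data. Theorem \ref{th-scat} contains both cases.

For the scalar cubic equation, the result is due to Holmer and Roudenko \cite{HR} and to Duyckaerts, Holmer, and Roudenko \cite{DHR}, who used concentration compactness. Dodson and Murphy \cite{DM1,DM2} later found Morawetz proofs. These are adapted in \cite{ADF} (see also \cite{WY}), with one Morawetz estimate and one scattering criterion for each of the two cases. Recently, Inui and Nishimura \cite{IN} removed both symmetry and mass resonance for a quadratic system in $\R^5$. They take the critical element supplied by concentration compactness and, following Pausader \cite{Pau}, rule it out by a virial identity in the directions orthogonal to its conserved momentum.

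We borrow this transverse direction from \cite{Pau,IN}. The new point is that it can be used on the solution itself, without compactness, if the conserved momentum is replaced by the \emph{local} momentum. Moving the center $y$ of a localized virial quantity changes it at a rate given by the momentum $\xi$ near $y$. If the direction of $\xi$ is projected out, the quantity hardly depends on $y$. It can then be averaged in $y$ against the conserved mass density, and the form of the mass current plays no role. The mass current is exactly where $\gamma\approx3$ was needed before.

This also shortens the argument when $\gamma=3$. In \cite{DM2,ADF} the term containing the mass current is a main term. Handling it requires weights built from convolutions of nearly sharp cutoffs, a Galilean boost for each time, center, and radius, and a positivity argument for angular derivatives. Here that term is bounded in absolute value, any fixed cutoff will do, and all localization errors are bounded by one integral over an annulus. We keep from earlier work the averaging over centers \cite{CKSTT} and over radii \cite{DM2}. Positivity of directional virial functionals through anisotropic dilations appears in \cite{IN} and, for the energy-critical equation, in Su and Zhao \cite{SZ}. Lemmas \ref{lem-GN}--\ref{lem-coer} are a quantitative form of that idea.

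The blow-up theorem of \cite{ADF} follows from the same variational lemma. Call $f$ \emph{axially symmetric} if it depends only on $(x_1^2+x_2^2)^{1/2}$ and $x_3$.

\begin{theorem}\label{th-blow}
Let $\mu,\gamma>0$, and let $U_0\in H^1$ be axially symmetric. Suppose that $E_\mu(U_0)<0$, or that \eqref{ener} holds together with
\begin{equation}\label{above}
K(U_0)M(U_0)>K(Q)M(Q).
\end{equation}
Then $T_-$ and $T_+$ are finite.
\end{theorem}

In \cite[Theorem 1.2]{ADF} the data are radial, or axially symmetric with $x_3U_0\in L^2$. Both classes are covered here at once. We localize the virial identity in the plane transverse to the axis, in the manner of Ogawa and Tsutsumi \cite{OT} and Martel \cite{Mar}. To conclude, we use a device of Nguyen and Dinh \cite{ND}: for a suitable bounded multiplier, the kinetic energy lost in the localization controls the square of the virial quantity. We do not claim that symmetry is necessary; for the scalar equation without symmetry, see the preprint \cite{Yang}.

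\subsection{Notations}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $f\cdot g=f_1g_1+f_2g_2$ for $f,g\in\C^2$. Repeated indices $j,k,l$ are summed from $1$ to $3$. The positive constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $\gamma$, $\mu$, and the solution, but on no other parameter. The case $U_0=0$ being trivial, we assume $U_0\ne0$.

\subsection{Structure of the paper}
Section \ref{sec-pre} contains the linear and variational tools, Section \ref{sec-mor} the virial and Morawetz estimates, and Section \ref{sec-crit} the scattering criterion. The theorems are deduced in Section \ref{sec-main}. Three routine lemmas are proved in the appendices. Besides textbook inequalities, we use only the local theory, \eqref{poho}, \eqref{GN}, and the linear estimates recalled next.

\section{Preliminary tools}\label{sec-pre}

\subsection{Linear estimates}
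With $\widetilde F=(F_1,F_2/\gamma)$, Duhamel's formula reads
\begin{equation}\label{duh}
U(t)=\Sc(t-a)U(a)+i\int_a^t\Sc(t-s)\widetilde F(s)\,ds.
\end{equation}
We use the dispersive bounds
\begin{equation}\label{disp}
\|\Sc(t)f\|_\infty\lesssim|t|^{-3/2}\|f\|_1,\qquad \|\Sc(t)f\|_4\lesssim|t|^{-3/4}\|f\|_{4/3},
\end{equation}
and, on any time interval containing $a$, the Strichartz estimate
\begin{equation}\label{stri}
\Big\|\Sc(t-a)f+\int_a^t\Sc(t-s)\Phi(s)\,ds\Big\|_{L^\infty_tL^2_x\cap L^{8/3}_tL^4_x}\lesssim\|f\|_2+\|\Phi\|_{L^{8/5}_tL^{4/3}_x};
\end{equation}
see \cite[Chapter 2]{Caz}. The following consequence is standard.

\begin{lemma}\label{lem-scat}
A solution on $[0,\infty)$ which belongs to $L^8((0,\infty);L^4)$ scatters forward in time.
\end{lemma}
\begin{proof}
See Appendix \ref{app-A}.
\end{proof}

\subsection{Variational analysis}
Put
\[
E=E_\mu(U_0),\qquad \kappa=\frac{K(Q)M(Q)}{3M(U_0)}.
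\]
By \eqref{poho}, condition \eqref{ener} says that $2E<\kappa$. Conditions \eqref{below} and \eqref{above} say that $K(U_0)<3\kappa$ and $K(U_0)>3\kappa$, respectively.

Let $P^+(f)=P(|f_1|,|f_2|)$, so that $P^+(f)\ge P(f)$ and $P^+(f)\ge\frac1{36}\|f\|_4^4$. Taking moduli does not increase $K$, so \eqref{GN} gives
\begin{equation}\label{GN2}
P^+(f)\le\kappa^{-1/2}\big(K(f)/3\big)^{3/2}\qquad\text{whenever } M(f)\le M(U_0).
\end{equation}
For a unit vector $\omega\in\R^3$, let $K_\omega(f)=\|\omega\cdot\nabla f\|_2^2$ and $K_\omega^\perp=K-K_\omega$. Optimizing \eqref{GN2} over volume-preserving dilations improves it as follows.

\begin{lemma}\label{lem-GN}
If $f\in H^1$, $M(f)\le M(U_0)$, and $|\omega|=1$, then
\[
2P^+(f)\le\big(K_\omega(f)/\kappa\big)^{1/2}K^\perp_\omega(f).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app-A}.
\end{proof}

As a result, the kinetic energy is trapped in each direction separately.

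\begin{lemma}\label{lem-trap}
Assume \eqref{ener}, and let $\delta=(\kappa-2E)/(6\kappa)>0$.
\begin{itemize}
\item[(i)] Under \eqref{below}, the solution is global and bounded in $H^1$, and $(K_\omega(U(t))/\kappa)^{1/2}\le1-2\delta$ for all $t$ and $\omega$.
\item[(ii)] Under \eqref{above}, $K_\omega(U(t))>\kappa$ for all $t\in(-T_-,T_+)$ and all $\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $K=K(U(t))$ and $s=(K_\omega(U(t))/\kappa)^{1/2}$. By the conservation laws and Lemma \ref{lem-GN},
\[
2E\ge K-s(K-\kappa s^2)=\kappa+\kappa(s-1)^2(s+2)-(s-1)(K-3\kappa).
\]
Hence
\begin{equation}\label{trap}
(s-1)(K-3\kappa)\ge\kappa-2E=6\kappa\delta>0.
\end{equation}
The continuous function $K-3\kappa$ therefore keeps its initial sign. If it is positive, then $s>1$. If it is negative, then $U$ is bounded in $H^1$, hence global, and \eqref{trap} with $0<3\kappa-K\le3\kappa$ gives $1-s\ge2\delta$.
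\end{proof}

Define
\[
\tau_{jk}(f)=\RE(\partial_j\overline f\cdot\partial_kf)-\delta_{jk}N(f),\qquad G_{jk}(f)=\int\tau_{jk}(f)\,dx.
\]
The trace $G_{jj}=K-3P$ is the usual Pohozaev functional. Fix a smooth $\chi:\R^3\to[0,1]$ with $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$, and let $\chi_R(x)=\chi(x/R)$.

\begin{lemma}\label{lem-coer}
Assume \eqref{ener} and \eqref{below}. There is $R_0\ge2$ such that, for all $R\ge R_0$, $t\in\R$, $y\in\R^3$, and $a\in\R^3$ with $|a|\le1$, the function $f=\chi_R(\cdot-y)U(t)$ satisfies
\begin{equation}\label{coer}
(\delta_{jk}-a_ja_k)\,G_{jk}(f)\ge2\delta P^+(f).
\end{equation}
\end{lemma}

\begin{proof}
We have $M(f)\le M(U_0)$ and $K_\omega(f)^{1/2}\le K_\omega(U(t))^{1/2}+C/R$. For large $R_0$, Lemmas \ref{lem-GN} and \ref{lem-trap} thus give $2P^+(f)\le(1-\delta)K^\perp_\omega(f)$ for every $\omega$. Therefore
\[
(\delta_{jk}-\omega_j\omega_k)G_{jk}(f)=K_\omega^\perp(f)-2P(f)\ge\delta K^\perp_\omega(f)\ge2\delta P^+(f),
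\]
which is the case $|a|=1$. Summing over an orthonormal basis gives $2G_{jj}(f)\ge6\delta P^+(f)$, which covers $a=0$. For $a=|a|\omega$, take the convex combination of these two cases with weights $|a|^2$ and $1-|a|^2$.
\end{proof}

\section{Virial and Morawetz estimates}\label{sec-mor}

\subsection{Virial estimates}
The mass density, mass current, and momentum density are
\[
\rho=|u|^2+3\gamma|v|^2,\qquad J=2\IM(\overline u\nabla u+3\overline v\nabla v),\qquad p=\IM(\overline u\nabla u+\gamma\overline v\nabla v).
\]

\begin{lemma}\label{lem-id}
Let $U$ be an $H^1$ solution of \eqref{SNLS}. Let $V(t,x)$ be $C^1$ and bounded with its first derivatives, and let $\varphi(x)$ be smooth and bounded with all its derivatives. Then
\begin{align}
\frac d{dt}\int V\rho\,dx&=\int\big(\rho\,\partial_tV+J\cdot\nabla V\big)\,dx,\label{mass}\\
\frac d{dt}\int\varphi\,p_k\,dx&=\int\Big(2\,\partial_l\varphi\;\tau_{lk}(U)-\tfrac12(\partial_k\Delta\varphi)|U|^2\Big)dx.\label{mom}
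\end{align}
\end{lemma}
\begin{proof}
See Appendix \ref{app-B}.
\end{proof}

The next lemma is used only for Theorem \ref{th-blow}. Write $x=(x',z)\in\R^2\times\R$ and $r=|x'|$. For $R\ge1$, set
\[
h=\tanh(r/R),\qquad X=Rh\,(x'/r,0),\qquad Z(t)=\int X\cdot p\,dx,\qquad B(t)=\int h^2|\partial_rU|^2dx,
\]
and $K_3(t)=\|\partial_zU(t)\|_2^2$.

\begin{lemma}\label{lem-vir}
If $U$ is an axially symmetric $H^1$ solution, then $Z^2\lesssim R^2B$ and
\[
Z'\le-2(K_3-2E)-2B+CR^{-1}(1+K_3+B).
\]
\end{lemma}

\begin{proof}
The first bound follows from Cauchy--Schwarz and conservation of mass. The field $X$ is smooth and bounded with all its derivatives, and $|\nabla^3X|\lesssim R^{-2}$ by scaling. Moreover $\partial_r(Rh)=1-h^2$ and $\dive X=1-h^2+Rh/r$. Concavity of $\tanh$ gives $1-h^2\le Rh/r\le1$, so $|2-\dive X|\le2h^2$. By \eqref{mom} and the symmetry,
\begin{align*}
Z'&=2\int(1-h^2)|\partial_rU|^2dx-2\int(\dive X)N(U)\,dx+O(R^{-2})\\
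&\le2\big(K(U)-K_3-2P(U)\big)-2B+C\int h^2|U|^4dx+CR^{-2}.
\end{align*}
Here $K(U)-2P(U)\le2E$. Since $h\le r/R$ and $0\le\partial_rh\le1/R$, for almost every $z$ we have
\[
\sup_{r>0}h^2|U|^2\le\int_0^\infty\big|\partial_r(h^2|U|^2)\big|\,dr\le\frac2R\int_0^\infty\big(h|U||\partial_rU|+|U|^2\big)\,r\,dr.
\]
The integral in $z$ of the right side is $O(R^{-1}(B^{1/2}+1))$. Also $\sup_z\int|U|^2dx'\le2\|U\|_2K_3^{1/2}$. Multiplying the two bounds, we get
\[
\int h^2|U|^4dx\lesssim R^{-1}K_3^{1/2}(B^{1/2}+1)\lesssim R^{-1}(1+K_3+B).\qedhere
\]
\end{proof}

\subsection{Interaction Morawetz estimate}
The following estimate is the core of the paper.

\begin{proposition}\label{prop-mor}
Let $\mu,\gamma>0$, and assume \eqref{ener} and \eqref{below}. Then
\begin{equation}\label{avg}
\lim_{T\to\infty}\frac1T\int_0^T\|U(t)\|_4^{12}\,dt=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $w=|U|^2+|\nabla U|^2+|U|^4$. Each of $\rho$, $J$, $p$, and $\tau_{jk}(U)$ is pointwise $O(w)$, and $\int w\,dx\lesssim1$ by Lemma \ref{lem-trap}. Fix $R\ge R_0$ and $0<\lambda\le1$. All localization errors will be bounded in terms of
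\[
\Ec_R(t,y)=\int_{R\le|x-y|\le2R}w(t,x)\,dx.
\]

\emph{Step 1. The local momentum and its first moments.} Define
\[
\xi_k(t,y)=\int\chi_R(x-y)\,p_k(t,x)\,dx,\qquad D_{jk}(t,y)=\int\chi_R(x-y)(x_j-y_j)\,p_k(t,x)\,dx.
\]
These are $C^1$ functions of $(t,y)$. With $f=\chi_R(\cdot-y)U(t)$, they satisfy
\begin{gather}
|D_{jk}|\lesssim R,\qquad |\partial_t\xi|+|\nabla_y\xi|\lesssim R^{-1}\Ec_R,\label{xi}\\
\partial_tD_{jk}=2G_{jk}(f)+O(\Ec_R),\qquad \partial_{y_l}D_{jk}=-\delta_{jl}\,\xi_k+O(\Ec_R).\label{D}
\end{gather}
To see this, compute the time derivatives by \eqref{mom} and the $y$-derivatives under the integral sign. Every derivative of $\chi_R(x-y)$ is $O(R^{-1})$ and is supported in the annulus $R\le|x-y|\le2R$. This gives \eqref{xi} and the second formula in \eqref{D}. For the first, take $\varphi=\chi_R(x-y)(x_j-y_j)$ in \eqref{mom}. The integrand equals $2\tau_{jk}(f)$ for $|x-y|<R$ and for $|x-y|>2R$. On the annulus, both the integrand and $\tau_{jk}(f)$ are $O(w)$.

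\emph{Step 2. Projecting out the local momentum.} Let
\[
\Pi_{jk}(\xi)=\delta_{jk}-\frac{\xi_j\xi_k}{\lambda^2+|\xi|^2},\qquad V(t,y)=\Pi_{jk}(\xi(t,y))\,D_{jk}(t,y).
\]
The matrix $\Pi(\xi)$ is a smoothed projection onto $\xi^\perp$. It has the form required in Lemma \ref{lem-coer}, and
\[
|\Pi|\lesssim1,\qquad|\nabla_\xi\Pi|\lesssim\lambda^{-1},\qquad|\Pi(\xi)\xi|=\frac{\lambda^2|\xi|}{\lambda^2+|\xi|^2}\le\lambda.
\]
In particular $|V|\lesssim R$. When $V$ is differentiated in $t$ or $y$, the term in which the derivative falls on $\Pi$ is $O(\lambda^{-1}\Ec_R)$ by \eqref{xi}. Thus \eqref{D} and \eqref{coer} give
\begin{align*}
\partial_tV&=2\,\Pi_{jk}(\xi)G_{jk}(f)+O(\lambda^{-1}\Ec_R)\ge c\int_{|x-y|\le2}|U(t,x)|^4dx-C\lambda^{-1}\Ec_R,\\
\nabla_yV&=-\Pi(\xi)\xi+O(\lambda^{-1}\Ec_R)=O(\lambda+\lambda^{-1}\Ec_R).
\end{align*}

\emph{Step 3. Averaging over centers and radii.} Set
\[
\Mc(t)=\int V(t,y)\rho(t,y)\,dy,\qquad I(t)=\iint_{|x-y|\le2}|U(t,y)|^2|U(t,x)|^4\,dx\,dy.
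\]
Then $|\Mc|\lesssim R$. By \eqref{mass} and Step 2,
\[
c\,I(t)\le\Mc'(t)+C\lambda+\frac C\lambda\int w(t,y)\,\Ec_R(t,y)\,dy.
\]
Average this over $t\in[0,T]$ and over the $n$ radii $R=R_0,2R_0,\dots,2^{n-1}R_0$. The corresponding annuli do not overlap, so $\sum_R\Ec_R(t,y)\le\int w\,dx\lesssim1$. We obtain
\[
\frac1T\int_0^TI(t)\,dt\lesssim\frac{2^n}T+\lambda+\frac1{\lambda n}.
\]
Take $\lambda=n^{-1/2}$, let $T\to\infty$, and then let $n\to\infty$. This shows that $\frac1T\int_0^TI\,dt\to0$.

\emph{Step 4. Conclusion.} Tile $\R^3$ by unit cubes $\Cc$. Each has diameter less than $2$, so H\"older's inequality gives
\[
\|U\|_{L^3(\Cc)}^6\le\|U\|_{L^2(\Cc)}^2\|U\|_{L^4(\Cc)}^4\le I.
\]
By H\"older's and Sobolev's inequalities on each cube,
\[
\|U\|_4^4\le\sum_\Cc\|U\|_{L^3(\Cc)}^2\|U\|_{L^6(\Cc)}^2\lesssim I^{1/3}\sum_\Cc\|U\|_{H^1(\Cc)}^2\lesssim I^{1/3}.
\]
Hence $\|U(t)\|_4^{12}\lesssim I(t)$, and \eqref{avg} follows.
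\end{proof}

\section{Scattering criterion}\label{sec-crit}

We split Duhamel's integral into the distant and the recent past. This is a classical idea; see \cite{LS,Tao,DM1,DM2}. In $L^4$ it produces a closed inequality for a single function of time.

\begin{proposition}\label{prop-crit}
A solution which is bounded in $H^1$ on $[0,\infty)$ and satisfies \eqref{avg} scatters forward in time.
\end{proposition}

\begin{proof}
Let $g(t)=\|U(t)\|_4$ and $g_0(t)=\|\Sc(t)U_0\|_4$. By \eqref{stri} and Sobolev's inequality, $g_0\in L^{8/3}\cap L^\infty\subset L^8$. For $t>a>0$, consider
\[
H(t)=i\int_0^a\Sc(t-s)\widetilde F(s)\,ds=\Sc(t-a)U(a)-\Sc(t)U_0.
\]
Since $\|\widetilde F\|_1\lesssim\|U\|_3^3\lesssim1$, the first expression and \eqref{disp} give $\|H(t)\|_\infty\lesssim(t-a)^{-1/2}$. The second gives $\|H(t)\|_2\lesssim1$. Hence $\|H(t)\|_4\lesssim(t-a)^{-1/4}$. As $\|\widetilde F\|_{4/3}\lesssim g^3$, it follows from \eqref{duh} and \eqref{disp} that
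\begin{equation}\label{volt}
g(t)\le g_0(t)+C(t-a)^{-1/4}+C\int_a^t(t-s)^{-3/4}g(s)^3\,ds,\qquad t>a.
\end{equation}

Let $\varepsilon>0$ and $\ell=\varepsilon^{-8}$, so that $\|(t-a)^{-1/4}\|_{L^8(a+\ell,\infty)}=\varepsilon$. By \eqref{avg}, $\liminf_{a\to\infty}\int_a^{a+\ell}g^{12}\,dt=0$. Using H\"older's inequality, we can therefore choose $a$ with
\[
\|g\|_{L^8(a,a+\ell)}+\|g_0\|_{L^8(a,\infty)}\le\varepsilon.
\]
Put $Y(b)=\|g\|_{L^8(a,b)}$. By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-3/4}$ maps $L^{8/3}(\R)$ to $L^8(\R)$. Applying \eqref{volt} for $t>a+\ell$, we find
\[
Y(b)\le C_0\,\varepsilon+C_0\,Y(b)^3\qquad\text{for all }b\ge a,
\]
with $C_0$ independent of $\varepsilon$, $a$, and $b$. If $8C_0^3\varepsilon^2<1$, then $Y$ cannot take the value $2C_0\varepsilon$. Since $Y$ is continuous and $Y(a)=0$, it stays below that value. Thus $g\in L^8(0,\infty)$, and Lemma \ref{lem-scat} applies.
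\end{proof}

\section{Proofs of the main Theorems}\label{sec-main}

\subsection{Proof of the scattering result}

\begin{proof}[Proof of Theorem \ref{th-scat}]
By Lemma \ref{lem-trap}, $U$ is global and bounded in $H^1$. By Propositions \ref{prop-mor} and \ref{prop-crit}, it scatters forward in time. The function $\overline U(-t)$ is a solution satisfying the same hypotheses, so $U$ also scatters backward in time.
\end{proof}

\subsection{Proof of the blow-up result}

\begin{proof}[Proof of Theorem \ref{th-blow}]
If $E<0$, then \eqref{ener} holds, and \eqref{GN2} gives
\[
K(U_0)<2P(U_0)\le2\kappa^{-1/2}(K(U_0)/3)^{3/2}.
\]
Hence $K(U_0)>27\kappa/4>3\kappa$. So \eqref{ener} and \eqref{above} hold in both cases of the theorem.

By Lemma \ref{lem-trap}, $K_3(t)>\kappa>2E$ for all $t$. Consequently $K_3-2E\ge c(1+K_3)$ for some $c>0$. By uniqueness, $U(t)$ remains axially symmetric. Fixing $R$ large in Lemma \ref{lem-vir}, we obtain
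\[
Z'\le-c-B\le-c_1(1+Z^2)\qquad\text{on }(-T_-,T_+),
\]
for some $c_1=c_1(R)>0$. Thus $(\arctan Z)'\le-c_1$, which forces $T_-+T_+\le\pi/c_1$.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem-scat} and \ref{lem-GN}}\label{app-A}

\begin{proof}[Proof of Lemma \ref{lem-scat}]
On a bounded interval $(a,b)$, H\"older's inequality and \eqref{stri} give
\[
\|\widetilde F\|_{L^{8/5}_tW^{1,4/3}_x}\lesssim\|U\|_{L^8_tL^4_x}^2\|U\|_{L^{8/3}_tW^{1,4}_x}\lesssim\|U\|_{L^8_tL^4_x}^2\Big(\|U(a)\|_{H^1}+\|\widetilde F\|_{L^{8/5}_tW^{1,4/3}_x}\Big).
\]
All these norms are finite by the local theory. For large $a$ the last term can be absorbed, uniformly in $b$. Hence $\widetilde F\in L^{8/5}((a,\infty);W^{1,4/3})$. By \eqref{duh} and \eqref{stri}, $\Sc(-t)U(t)$ is then Cauchy in $H^1$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-GN}]
After a rotation, $\omega=(0,0,1)$. For $\alpha>0$, let $f_\alpha(x)=f(\alpha x_1,\alpha x_2,\alpha^{-2}x_3)$. This change of variables preserves $M$ and $P^+$, while
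\[
\inf_{\alpha>0}K(f_\alpha)=\inf_{\alpha>0}\big(\alpha^2K^\perp_\omega(f)+\alpha^{-4}K_\omega(f)\big)=3\Big(\tfrac14K_\omega^\perp(f)^2K_\omega(f)\Big)^{1/3}.
\]
Apply \eqref{GN2} to $f_\alpha$ and take the infimum.
\end{proof}

\section{Virial identities}\label{app-B}

\begin{proof}[Proof of Lemma \ref{lem-id}]
Suppose that $i\beta\partial_tq+\Delta q=\Phi$, where $\beta>0$, $q\in C_tH^1_x$, and $\Phi\in C_tL^2_x$. Then, in the sense of distributions,
\begin{align*}
\beta\,\partial_t|q|^2&=-2\dive\IM(\overline q\nabla q)+2\IM(\overline q\Phi),\\
\beta\,\partial_t\IM(\overline q\partial_kq)&=\tfrac12\partial_k\Delta|q|^2-2\partial_l\RE(\partial_l\overline q\,\partial_kq)+2\RE(\overline\Phi\partial_kq)-\partial_k\RE(\overline\Phi q).
\end{align*}
Indeed, after mollifying $q$ and $\Phi$ in $x$ these follow from the product rule, and every product converges in $C_tL^1_x$, locally in time, as the mollification is removed.

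We apply this to $(q,\beta,\Phi)=(u,1,u-F_1)$ and $(v,\gamma,\mu v-F_2)$, which is allowed because $H^1\subset L^6$. The linear parts of $\Phi$ contribute nothing. With $F=(F_1,F_2)$, we have
\[
\IM(\overline uF_1+3\overline vF_2)=0,\qquad\RE(\overline F\cdot\partial_kU)=\partial_kN(U),\qquad\RE(\overline F\cdot U)=4N(U).
\]
The first identity is immediate from \eqref{SNLS}. The other two hold because $F=2\,\partial N/\partial\overline U$ and $N$ is homogeneous of degree four. It follows that
\[
\partial_t\rho+\dive J=0,\qquad\partial_tp_k+2\partial_l\tau_{lk}(U)=\tfrac12\partial_k\Delta|U|^2.
\]
All the densities here belong to $C_tL^1_x$. We may therefore test against $V\chi_L$ and $\varphi\chi_L$ and let $L\to\infty$, which gives \eqref{mass} and \eqref{mom}.
\end{proof}

\end{document}
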